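\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\one}{\mathbf{1}}

\title[A one-particle proof of the Kesten-Stigum theorem in $L^2$]
{A one-particle proof of the Kesten-Stigum theorem in $L^2$ beyond $\lambda$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jonckheere and Saglietti proved that, for a large class of supercritical branching Markov
processes which need not be $\lambda$-positive, the number of particles in a set divided by its
mean converges in $L^2$ exactly when the Malthusian martingale is bounded in $L^2$. We give a
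short and self-contained proof. The $L^2$ norm of a sum over the population is controlled by that
of a one-particle martingale evaluated at an independent exponential time. The two directions of
the theorem then reduce to dominated convergence and Fatou's lemma, and the uniform convergence
assumed in the original statement is not needed. As a complement, we show that convergence in
probability holds even when the martingale is unbounded in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}

A law of large numbers for a supercritical branching process says that the number of particles in
a set is asymptotic to its mean, times a random factor which does not depend on the set. For
finitely many types this is the theorem of Kesten and Stigum \cite{KS}. On general state spaces
most results, from \cite{AH} to \cite{EHK} and the recent \cite{BBC,DEH}, assume some form of
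$\lambda$-positivity, that is, positive recurrence of the $h$-transformed motion. This rules out
Brownian motion with negative drift absorbed at the origin, for which Kesten \cite{K} announced a
law of large numbers without proof.

Jonckheere and Saglietti \cite{JS} (see \cite{JS20} for the published version) removed this
assumption when the branching rate is constant. They ask instead for an asymptotic formula for the
transition probabilities, in which the exponential decay may carry a regularly varying correction.
Their main theorem states that the law of large numbers then holds in $L^2$ if and only if the
Malthusian martingale is bounded in $L^2$. Louidor and Saglietti \cite{LS} built on this work to
prove Kesten's claim. We know of no proof of the general theorem other than the original one,
which is a term-by-term asymptotic analysis of second moments.

\subsection*{Contribution}

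We prove the theorem by reducing it to a statement about a single particle. Let $W_t$ be the
normalized number of particles in a set $B$, let $D$ be the Malthusian martingale, and let
$cD_\infty$ be the expected limit of $W_t$. Counting pairs in the genealogical tree gives
$$
\|W_t-cD_t\|_2\le \sqrt{K}\,\|L^t_\tau-cM_\tau\|_2
\qquad\text{and}\qquad
\lim_{t\to\infty}\|D_t\|_2=\sqrt K\,\|M_\tau\|_2 .
$$
Here $K$ is a constant, $\tau$ is an independent exponential time, $M$ is the martingale defining
the $h$-transform, and $L^t_s$ is the normalized probability that one particle will be in $B$ at
time $t$, given its path up to time $s$. The hypotheses imply that $L^t_\tau\to cM_\tau$
pointwise and that, up to an error which vanishes in $L^2$, $L^t_\tau$ is at most a constant times
$M_\tau$. So the $L^2$-boundedness of $D$ is exactly the condition needed for dominated
convergence. The converse is Fatou's lemma.

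Besides the branching property, the only facts about branching processes that this proof quotes
are the first two moments of a Galton-Watson process. The same domination also yields convergence
in probability when $D$ is unbounded in $L^2$, a result we have not found in the literature at
this level of generality.

Section \ref{sec:results} contains the statements and a comparison with earlier work, and Section
\ref{sec:examples} contains two examples. The whole proof of the main theorem is in Sections
\ref{sec:mtf}--\ref{sec:proof}. Section \ref{sec:weak} proves the complement and is not needed for
the main theorem.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

We keep the setting and notation of \cite{JS}. The motion $X$ is a time-homogeneous Markov process
with cadlag paths in a metric space $\overline J$. Its absorbing states form a Borel set, whose
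complement is called $J$. Under $P_x$ the population starts from one particle at $x$. Each
particle moves as $X$ and, at rate $r>0$, is replaced on the spot by an independent number of
children distributed as $m\in\{0,1,2,\dots\}$. The children continue independently in the same
way.

Let $\overline\chi_t$ be the set of particles alive at time $t$. It includes the absorbed ones,
which go on branching. The position of $u\in\overline\chi_t$ is $u_t$, and $\xi_t(B)$ is the number
of particles in a Borel set $B\subseteq J$ at time $t$. We write $(\G_t)$ for the filtration of
$X$, $(\F_t)$ for that of the population, and $\|\cdot\|_2$ for the norm of $L^2(P_x)$.

\subsection{The Kesten-Stigum theorem in $L^2$}

The following two sets of assumptions are in force throughout.

\begin{assump}\label{as:motion} The motion has the following properties.
\begin{enumerate}
\item[A1.] There are $\lambda\ge0$ and a measurable $h:\overline J\to[0,\infty)$ with
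$\{h>0\}=J$ such that, for each $x\in J$,
$$
M_t:=e^{\lambda t}h(X_t)/h(x)
$$
is a square-integrable martingale under $P_x$.
\item[A2.] There are a class $\C_X$ of Borel subsets of $J$, a measure $\nu$ on $J$ and a positive
function $p$ such that
\begin{equation}\label{eq:A2}
P_y(X_t\in B)=h(y)p(t)e^{-\lambda t}\big(\nu(B)+s_B(y,t)\big)
\end{equation}
for all $y\in\overline J$, $B\in\C_X$ and $t>0$, where:
\begin{itemize}
\item[i.] $\nu$ is finite on $\C_X$ and positive on some member of $\C_X$;
\item[ii.] $p(at)/p(t)$ has a finite limit as $t\to\infty$, for each $a>0$;
\item[iii.] $s_B(y,t)\to0$ as $t\to\infty$, for each $y\in J$;
\item[iv.] $\limsup_{t\to\infty}\sup_y s_B(y,t)<\infty$.
\end{itemize}
\end{enumerate}
\end{assump}

\begin{assump}\label{as:branching} With $m_k:=\E(m^k)$, the branching mechanism satisfies:
\begin{enumerate}
\item[I1.] $m_1>1$ and $m_2<\infty$;
\item[I2.] $\beta:=r(m_1-1)>\lambda$.
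\end{enumerate}
\end{assump}

These are the assumptions of \cite{JS}, except that there the convergence in (A2-iii) must be
uniform on each set $J_n=\{1/n\le h\le n\}$.

\begin{definition}
For $x\in J$, the Malthusian martingale $D$ and the constant $\Phi_x\in(0,\infty]$ are
$$
D_t:=\frac{e^{-(\beta-\lambda)t}}{h(x)}\sum_{u\in\overline\chi_t}h(u_t),
\qquad
\Phi_x:=(m_2-m_1)\int_0^\infty \E_x(M_s^2)\,re^{-\beta s}\,ds .
$$
\end{definition}

By the branching property, (A1) and Lemma \ref{lem:one} below, $D$ is a nonnegative martingale
with mean one. We call $D_\infty$ its almost sure limit.

\begin{theorem}[{\cite[Theorem 2.5]{JS}}]\label{thm:mart}
For each $x\in J$ one has $\E_x(D_t^2)\to\Phi_x$ as $t\to\infty$. Hence $D_t\to D_\infty$ in $L^2$
exactly when $\Phi_x<\infty$, and then $\E_x(D_\infty)=1$ and $\E_x(D_\infty^2)=\Phi_x$.
\end{theorem}

From now on fix $x\in J$ and $B,B'\in\C_X$ with $\nu(B')>0$, and put
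$$
c:=\frac{\nu(B)}{\nu(B')},\qquad W_t=W_t(B,B'):=\frac{\xi_t(B)}{\E_x(\xi_t(B'))}.
$$
The last denominator is positive for large $t$. We say that $W$ is bounded in $L^2$ if
$\limsup_{t\to\infty}\|W_t\|_2<\infty$. Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2.6]{JS}}]\label{thm:main}
Suppose that $c^2\Phi_x$ is not of the form $0\cdot\infty$.
\begin{enumerate}
\item[i.] $\E_x(W_t^2)\to c^2\Phi_x$ as $t\to\infty$. In particular, $W$ is bounded in $L^2$
exactly when $\Phi_x<\infty$.
\item[ii.] If $W$ is bounded in $L^2$, then $W_t\to cD_\infty$ in $L^2$, and
\begin{equation}\label{eq:ratio}
\frac{\xi_t(B)}{\xi_t(B')}\longrightarrow c\quad\text{in probability on the event }\{D_\infty>0\}.
\end{equation}
\end{enumerate}
\end{theorem}

The exclusion of $0\cdot\infty$ is implicit in \cite{JS}, where the argument for $\Phi_x=\infty$
requires $\nu(B)>0$. It cannot be dropped: Section \ref{sec:degenerate} shows that both the
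boundedness criterion and the $L^2$-convergence can fail in that case. The remaining assertion
\eqref{eq:ratio} is always true, by the next result.

\subsection{Convergence in probability beyond $L^2$}

\begin{theorem}\label{thm:weak}
Whatever the values of $c$ and $\Phi_x$, one has $W_t\to cD_\infty$ in probability, and
\eqref{eq:ratio} holds. If $\E_x(D_\infty)=1$, then $W_t\to cD_\infty$ in $L^1$ as well.
\end{theorem}

\subsection{Comparison with some previous results}

In \cite[Section 6]{JS}, $\E_x(W_t^2)$ is written as a main term plus six error terms. These are
controlled by two time cutoffs $T$ and $\alpha t$ and a spatial cutoff $J_n$, with the help of a
truncation lemma and of Karamata's theory of regular variation. A second truncation argument
handles $\Phi_x=\infty$. To obtain convergence in $L^2$, the analysis must then be repeated for
$\E_x(W_tD_t)$. The present proof differs in three ways.
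\begin{enumerate}
\item[i.] It bounds $W_t-cD_t$ directly. The mixed moment never appears, and the limit of
$\E_x(W_t^2)$ is a consequence of the convergence instead of a step towards it.
\item[ii.] Time and space are handled together by the one dominating variable $M_\tau$. This
removes $T$, the sets $J_n$, both truncation arguments and the uniformity hypothesis.
\item[iii.] The domination is a comparison of two martingales, so it only has to be checked at the
single time $\alpha t$, where it is immediate from (A2). No theorem on regular variation is used.
\end{enumerate}

Several ingredients are borrowed. The cutoff $\alpha t$ and the crude estimate beyond it come from
\cite{JS}. Identity \eqref{eq:two} is a case of the many-to-two lemma \cite{HR}, or of the formula
for forks of Bansaye, Delmas, Marsalle and Tran \cite[Proposition 3.9]{BDMT}. The latter authors
note that the splitting time is a truncated exponential, and they prove laws of large numbers for
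ergodic motions. Subtracting a multiple of the eigenfunction before taking second moments is
standard under Perron-Frobenius assumptions, see for instance \cite{DEH}. The limit in Lemma
\ref{lem:particle}(a) is the usual computation identifying a process conditioned on the distant
future with an $h$-transform. Finally, conditioning on an intermediate time, as in Section
\ref{sec:weak}, goes back at least to \cite{AH}.

\section{Examples and applications}\label{sec:examples}

Nothing in this section is used in the proofs.

\subsection{Brownian motion with drift killed at the origin}

Let $Y$ be Brownian motion with drift $-1$, absorbed at $0$. By \cite[Section 3.6]{JS}, it
satisfies Assumptions \ref{as:motion} for all Borel subsets of $(0,\infty)$, with
$\lambda=\frac12$, $h(y)\propto ye^y$, $p(t)=t^{-3/2}$ and $\nu(dy)=ye^{-y}dy$. Moreover,
$\Phi_x<\infty$ exactly when $\beta>1$. So Theorem \ref{thm:main} gives convergence in $L^2$ for
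$\beta>1$, and Theorem \ref{thm:weak} gives convergence in probability for all $\beta>\frac12$.
For this particular motion almost sure convergence is known \cite{LS}.

\subsection{The case $0\cdot\infty$}\label{sec:degenerate}

Keep the motion $Y$ and take $\frac12<\beta\le1$, so that $\Phi_x=\infty$. For $B=\emptyset$ the
process $W\equiv0$ is bounded, so the criterion in Theorem \ref{thm:main}(i) fails.

To see that (ii) can fail too, consider $\|W_t((0,\varepsilon),(0,\infty))\|_2$. It increases
continuously from $0$ as a function of $\varepsilon$, and by Theorem \ref{thm:main}(i) it tends to
infinity with $t$ for each fixed $\varepsilon>0$. So it equals $1$ for all large $t$ along some
measurable function $\varepsilon(t)\to0$. Let $X$ be the pair formed by $Y$ and a clock
$\theta\ge0$ which runs at unit speed until absorption, and let
$B=\{(y,\theta):0<y<\varepsilon(\theta)\}$. For each fixed $\varepsilon>0$ and all large $t$ we
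have $\{X_t\in B\}\subseteq\{0<Y_t<\varepsilon\}$, from any starting point. Hence $X$ satisfies
Assumptions \ref{as:motion}, even uniformly on each $J_n$, with $\C_X=\{B,J\}$, the same
$\lambda,h,p$, and any probability measure $\nu$ carried by $J\setminus B$. Starting from $(x,0)$,
we get $\|W_t(B,J)\|_2=1$ for all large $t$, although $c=0$.

\section{The many-to-few lemmas}\label{sec:mtf}

Since branching does not depend on position, we may first draw the genealogical tree $\T$ with its
branching times, and then run the motion along its edges. Given $\T$, the ancestral path of each
particle is a copy of $X$. The population size $N_t:=\#\overline\chi_t$ is a continuous-time
Galton-Watson process, so that \cite[Section III.4]{AN}
\begin{equation}\label{eq:GW}
\E(N_t)=e^{\beta t},\qquad \E(N_t^2)=Ke^{2\beta t}-(K-1)e^{\beta t},
\end{equation}
where
$$
K:=\frac{m_2-m_1}{m_1-1}=1+\frac{\E((m-1)^2)}{m_1-1}\ge1 .
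$$
Conditioning on $\T$ gives the first lemma at once.

\begin{lemma}\label{lem:one}
For measurable $f\ge0$ and $y\in\overline J$, one has
$\E_y\big(\sum_{u\in\overline\chi_t}f(u_t)\big)=e^{\beta t}\,\E_y(f(X_t))$.
\end{lemma}

Let $\tau$ be an exponential time of rate $\beta$, independent of $X$. The processes that we
evaluate at $\tau$ below are jointly measurable, because $X$ is cadlag.

\begin{lemma}\label{lem:two}
Let $(F_s)_{s\ge0}$ be a jointly measurable, square-integrable $(\G_s)$-martingale under $P_x$.
Suppose that $F_t=f(X_t)$ for a given $t>0$ and a measurable $f$ of any sign. Then
$Z:=e^{-\beta t}\sum_{u\in\overline\chi_t}f(u_t)$ satisfies
$$
K\,\E_x\big(F_\tau^2\one_{\{\tau\le t\}}\big)\le \E_x(Z^2)\le K\,\E_x(F_\tau^2).
$$
\end{lemma}

\begin{proof}
Put $g(s):=\E_x(F_s^2)$. For $u,v\in\overline\chi_t$, let $T_{uv}\in(0,t]$ be the time at which
their ancestral lines separate, with $T_{uu}:=t$. Given $\T$, the two paths agree up to $T_{uv}$
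and then continue independently from their common position. Since $\E_x(f(X_t)\mid\G_s)=F_s$ for
$s\le t$, this gives
$$
\E_x\big(f(u_t)f(v_t)\mid\T\big)=g(T_{uv}).
$$
These identities may be summed and averaged, because $\E_x(|f(u_t)f(v_t)|\mid\T)\le g(t)$ and
$\E(N_t^2)<\infty$. For $s<t$, we have $T_{uv}>s$ exactly when $u$ and $v$ descend from the same
particle of $\overline\chi_s$. So, by \eqref{eq:GW},
$$
e^{-2\beta t}\,\E\big(\#\{(u,v):T_{uv}>s\}\big)
=e^{-2\beta t}\,\E(N_s)\,\E(N_{t-s}^2)=Ke^{-\beta s}-(K-1)e^{-\beta t}.
$$
This is the tail of the measure with density $K\beta e^{-\beta s}$ on $(0,t)$ and an atom of mass
$e^{-\beta t}$ at $t$. Therefore
\begin{equation}\label{eq:two}
\E_x(Z^2)=K\int_0^t g(s)\,\beta e^{-\beta s}\,ds+e^{-\beta t}g(t).
\end{equation}
As $g$ is nondecreasing and $K\ge1$, the last term lies between $0$ and
$K\int_t^\infty g(s)\beta e^{-\beta s}ds$.
\end{proof}

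\section{Proof of Theorem \ref{thm:mart}}

Since $K\beta=r(m_2-m_1)$, the definition of $\Phi_x$ reads
\begin{equation}\label{eq:Phi}
\Phi_x=K\,\E_x(M_\tau^2).
\end{equation}
Lemma \ref{lem:two} with $F=M$ has $Z=D_t$, so $\E_x(D_t^2)\to\Phi_x$ by monotone convergence. The
other assertions are the $L^2$ martingale convergence theorem. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

After a lemma on the motion of one particle, Part I treats $\Phi_x<\infty$ and Part II treats
$\Phi_x=\infty$.

\subsection{A preliminary lemma}

Let $q(t):=P_x(X_t\in B')$, which is positive for large $t$. For such $t$, define the bounded
martingale
$$
L^t_s:=\frac{P_x(X_t\in B\mid\G_s)}{q(t)},\qquad s\ge0 .
$$
It equals $P_{X_s}(X_{t-s}\in B)/q(t)$ for $s\le t$ and is constant afterwards. By Lemma
\ref{lem:one},
$$
W_t=e^{-\beta t}\sum_{u\in\overline\chi_t}\frac{\one_B(u_t)}{q(t)},
$$
so Lemma \ref{lem:two} with $F=L^t$ has $Z=W_t$. Using (I2), fix $\alpha\in(\lambda/\beta,1)$.

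\begin{lemma}\label{lem:particle}
The martingales $L^t$ have the following properties.
\begin{enumerate}
\item[(a)] For every $s\ge0$, $L^t_s\to cM_s$ pointwise as $t\to\infty$.
\item[(b)] There is a constant $C$ such that $L^t_s\le CM_s$ almost surely, for all large $t$ and
all $s\le\alpha t$.
\item[(c)] $\|L^t_\tau\one_{\{\tau>\alpha t\}}\|_2\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide \eqref{eq:A2} by the same formula for $q(t)$. By (A2-iii) and (A2-iv), there are $C_0$ and
$t_1$ such that, for $A\in\{B,B'\}$ and every $y\in\overline J$,
\begin{equation}\label{eq:quot}
\lim_{t\to\infty}\frac{P_y(X_t\in A)}{q(t)}=\frac{\nu(A)}{\nu(B')}\frac{h(y)}{h(x)},
\qquad
\sup_{t\ge t_1}\frac{P_y(X_t\in A)}{q(t)}\le C_0\frac{h(y)}{h(x)} .
\end{equation}
Take $A=B'$ and integrate over the law of $y=X_s$ under $P_x$. Since
$\E_x(h(X_s))=e^{-\lambda s}h(x)$, the Markov property and dominated convergence give, for every
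$s\ge0$,
\begin{equation}\label{eq:q}
\lim_{t\to\infty}\frac{q(t+s)}{q(t)}=e^{-\lambda s},
\qquad
\sup_{t\ge t_1}\frac{q(t+s)}{q(t)}\le C_0 .
\end{equation}

(a) By the limits in \eqref{eq:quot} and \eqref{eq:q}, for every $y$,
\begin{equation}\label{eq:limit}
\frac{P_y(X_{t-s}\in B)}{q(t)}=\frac{P_y(X_{t-s}\in B)}{q(t-s)}\cdot\frac{q(t-s)}{q(t)}
\longrightarrow c\,e^{\lambda s}\frac{h(y)}{h(x)} .
\end{equation}

(b) By \eqref{eq:A2} and (A2-ii) with $a=1-\alpha$, we have
$q(t-\alpha t)/q(t)=O(e^{\lambda\alpha t})$. The same factorization and the bound in
\eqref{eq:quot} then give, for all large $t$ and all $y$,
\begin{equation}\label{eq:dom}
\frac{P_y(X_{t-\alpha t}\in B)}{q(t)}\le C\,e^{\lambda\alpha t}\frac{h(y)}{h(x)} .
\end{equation}
Thus $L^t_{\alpha t}\le CM_{\alpha t}$. Conditioning on $\G_s$ gives the inequality for
$s\le\alpha t$.

(c) For every $s$ we have $\|L^t_s\|_2^2\le\|L^t_t\|_2^2=P_x(X_t\in B)/q(t)^2\le C_0/q(t)$. With
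$n=\lceil t\rceil$, the bound in \eqref{eq:q} yields
$$
\|L^t_\tau\one_{\{\tau>\alpha t\}}\|_2^2\le C_0\frac{e^{-\alpha\beta t}}{q(t)}
\le C_0^2\,e^{\alpha\beta}\,\frac{e^{-\alpha\beta n}}{q(n)} .
$$
The last sequence tends to $0$, because by \eqref{eq:q} the ratio of its consecutive terms tends to
$e^{\lambda-\alpha\beta}<1$.
\end{proof}

\subsection{Part I}

Suppose that $\Phi_x<\infty$, so that $M_\tau\in L^2$ by \eqref{eq:Phi}. Lemma \ref{lem:two} with
$F=L^t-cM$ gives
$$
\frac{\|W_t-cD_t\|_2}{\sqrt K}\le\|L^t_\tau-cM_\tau\|_2
\le\|L^t_\tau\one_{\{\tau\le\alpha t\}}-cM_\tau\|_2+\|L^t_\tau\one_{\{\tau>\alpha t\}}\|_2 .
$$
The first term on the right tends to $0$ by (a), (b) and dominated convergence, and the second by
(c). With Theorem \ref{thm:mart}, it follows that $W_t\to cD_\infty$ in $L^2$, and hence that
$\E_x(W_t^2)\to c^2\Phi_x$. The case $B=B'$ gives $W_t(B',B')\to D_\infty$. Since
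$\xi_t(B)/\xi_t(B')=W_t(B,B')/W_t(B',B')$, we obtain \eqref{eq:ratio}.

\subsection{Part II}

Suppose that $\Phi_x=\infty$, so that $c>0$ by hypothesis. By Lemma \ref{lem:two} with $F=L^t$,
(a) and Fatou's lemma,
$$
\liminf_{t\to\infty}\E_x(W_t^2)\ge K\liminf_{t\to\infty}\E_x\big((L^t_\tau)^2\one_{\{\tau\le t\}}\big)
\ge Kc^2\,\E_x(M_\tau^2)=\infty .
$$
So (i) holds, and (ii) is vacuous. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

By the branching property and Lemma \ref{lem:one}, for $s\le t$,
$$
W_{s,t}:=\E_x(W_t\mid\F_s)=e^{-\beta s}\sum_{u\in\overline\chi_s}\frac{P_{u_s}(X_{t-s}\in B)}{q(t)} .
$$
The sum is finite, so \eqref{eq:limit} shows that almost surely
\begin{equation}\label{eq:iter}
\lim_{s\to\infty}\lim_{t\to\infty}W_{s,t}=\lim_{s\to\infty}cD_s=cD_\infty .
\end{equation}
We compare $W_t$ with $W_{\alpha t,t}$ in Part I, and $W_{\alpha t,t}$ with $W_{s,t}$ in Part II.

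\subsection{Part I}

Apply Lemma \ref{lem:two} to $F=L^t$, using the upper bound at time $t$ and the lower bound at time
$\alpha t$. By Lemma \ref{lem:particle}(c),
\begin{equation}\label{eq:late}
\|W_t-W_{\alpha t,t}\|_2^2=\|W_t\|_2^2-\|W_{\alpha t,t}\|_2^2
\le K\|L^t_\tau\one_{\{\tau>\alpha t\}}\|_2^2\longrightarrow0 .
\end{equation}

\subsection{Part II}

We use the Marcinkiewicz-Zygmund inequality in $L^1$ \cite[Section 10.3]{CT}: for finitely many
independent centered variables $\zeta_i$, each of $\E|\sum_i\zeta_i|$ and
$\E\big((\sum_i\zeta_i^2)^{1/2}\big)$ is at most a universal constant times the other.

Fix $s$, write $\E^s$ for $\E_x(\,\cdot\mid\F_s)$, and let $t$ be so large that $\alpha t\ge s+1$
and \eqref{eq:dom} holds. Grouping particles by their ancestor $u\in\overline\chi_s$, write
$W_{\alpha t,t}=\sum_uU_u$ and $D_{\alpha t}=\sum_uV_u$. Given $\F_s$ the pairs $(U_u,V_u)$ are
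independent, and $0\le U_u\le CV_u$ by \eqref{eq:dom}. With $w_u:=\E^s(V_u)$, this implies
\begin{equation}\label{eq:termwise}
|U_u-\E^s(U_u)|\le C\big(|V_u-w_u|+w_u\big).
\end{equation}
With probability $e^{-r}$ the particle $u$ does not branch during $(s,s+1]$, and given this the
mean of $V_u$ is $e^{-\beta}w_u$. Hence $\E^s|V_u-w_u|\ge\delta w_u$, where
$\delta:=e^{-r}(1-e^{-\beta})$. Jensen's inequality for the Euclidean norm then gives
\begin{equation}\label{eq:jensen}
\delta\Big(\sum_uw_u^2\Big)^{1/2}\le\E^s\bigg(\Big(\sum_u(V_u-w_u)^2\Big)^{1/2}\bigg).
\end{equation}
Take Euclidean norms in \eqref{eq:termwise}, apply $\E^s$, insert \eqref{eq:jensen}, and use the
Marcinkiewicz-Zygmund inequality on both sides. For a constant $C'$ independent of $s$ and $t$,
$$
\E^s|W_{\alpha t,t}-W_{s,t}|\le C'\,\E^s|D_{\alpha t}-D_s|=2C'\,\E^s\big((D_s-D_{\alpha t})^+\big).
$$
For $R>0$ we have $P_x(D_s>R)\le1/R$, while $(D_s-D_{\alpha t})^+\le R$ on $\{D_s\le R\}$. So, for
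$\varepsilon>0$,
$$
P_x\big(|W_{\alpha t,t}-W_{s,t}|>\varepsilon\big)
\le\frac1R+\frac{2C'}{\varepsilon}\,\E_x\big(R\wedge|D_s-D_{\alpha t}|\big).
$$
Since $D$ converges almost surely, the right-hand side tends to $0$ if we let $t\to\infty$, then
$s\to\infty$, then $R\to\infty$. Together with \eqref{eq:iter} and \eqref{eq:late}, this proves
that $W_t\to cD_\infty$ in probability.

Assertion \eqref{eq:ratio} follows by taking a quotient, as before. Finally, $W_t\ge0$ and
$\E_x(W_t)\to c$, so if $\E_x(D_\infty)=1$ then Scheff\'e's lemma gives convergence in $L^1$. \qed

\section{Conclusions and future work}

Regular variation entered only through the bound $p((1-\alpha)t)=O(p(t))$ for one
$\alpha\in(\lambda/\beta,1)$, so all three theorems hold with this bound in place of (A2-ii). The
constant branching rate is essential to the method, since it makes the tree independent of the
motion. We have not revisited the further results of \cite{JS}, which concern the positivity of
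$D_\infty$ and almost sure convergence for $\lambda$-positive motions. We do not know whether the
convergence in Theorem \ref{thm:weak} is almost sure under natural regularity conditions.

\end{document}
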